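\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{\bfseries Grid entropy in last passage percolation --- \\ a short proof by steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grid entropy is the exponential growth rate of the number of directed paths in an i.i.d.\ labelled lattice whose empirical measures approach a given target. A theorem of Gatea describes it in three ways: as a critical exponent of L\'evy-Prokhorov order statistics, as a limit of penalized path sums, and as the negative convex conjugate of the Gibbs free energy. We give a short, self-contained proof that treats point-to-point and point-to-level paths together. We start from the conjugate and count paths directly. The upper bound is Markov's inequality. The lower bound comes from a deterministic inequality, proved by expanding a square, which steers a path towards its target one block at a time. No ergodic theorem, prior large deviation principle or duality theorem is used. The basic properties of grid entropy and its applications to directed polymers follow quickly.
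\end{abstract}

\tableofcontents

\section{Introduction}

The empirical measure of a lattice path records which weights the path collects, and so determines its passage time. Motivated by Hoffman's question of whether these measures converge along geodesics, Bates \cite{bates} showed in first passage percolation that their possible limits form a deterministic set. For directed paths one can go on to ask how many paths approach each limit. The answer is an entropy that goes back to the quenched large deviation theory of Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RS,RSY}. Gatea \cite{gatea} named it grid entropy and showed that three natural definitions of it agree. Our purpose is to give a simpler proof of that result.

We first fix notation. The edges of $\bZ^D$, $D\ge1$, carry i.i.d.\ labels $U_e$ whose law is Lebesgue measure $\Lambda$ on $[0,1]$. Each step of a path increases one coordinate by $1$. Let $\cP(x,y)$ be the set of paths from $x$ to $y$, and let $\cP_j$ be the set of paths from the origin with $j$ edges. Put $\mu_\pi=\sum_{e\in\pi}\delta_{U_e}$. We write $\cM_+$ for the finite non-negative Borel measures on $[0,1]$, $\rho$ for the L\'evy-Prokhorov metric, $|\nu|$ for total mass, and $\ip{\tau}{\nu}=\int\tau\,d\nu$. For $q\in\bR^D$, $|q|$ is the $1$-norm and $\fl{q}$ is taken coordinatewise. Finally, $\ell=(\frac1D,\dots,\frac1D)$.

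Fix $q\in\bR^D_{\ge0}$ and $\nu\in\cM_+$. For $\alpha\ge0$ let $r_n(\alpha)$ be the $\fl{e^{\alpha n}}$-th smallest of the numbers $\rho(\frac1n\mu_\pi,\nu)$, $\pi\in\cP(0,\fl{nq})$, listed with multiplicity. It is $+\infty$ if there are too few paths. The \emph{grid entropy} is
\begin{equation}\label{def}
\|(q,\nu)\|=\sup\{\alpha\ge0:\ r_n(\alpha)\to0\ \text{a.s.}\},\qquad \sup\emptyset=-\infty .
\end{equation}
The \emph{direction-free grid entropy} $\|\nu\|$ is defined in the same way from the paths in $\cP_{\fl{nt}}$, where $t=|\nu|$. For $\beta>0$ and a bounded Borel function $\tau:[0,1]\to\bR$, the point-to-point and point-to-level \emph{Gibbs free energies} are
\[
G_q^\beta(\tau)=\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cP(0,\fl{nq})}e^{\beta\ip{\tau}{\mu_\pi}},
\qquad
G^\beta(\tau)=\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cP_n}e^{\beta\ip{\tau}{\mu_\pi}} .
\]
These limits exist a.s.\ and are deterministic (Lemma \ref{free}). Here is the main theorem of \cite{gatea}.

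\begin{maintheorem}\label{A}
Let $\nu\in\cM_+$ and $\beta>0$. Suprema in $\tau$ run over bounded Borel functions.
\begin{enumerate}
\item For $q\in\bR^D_{\ge0}$ and $\epsilon>0$, the limit
\[
F^\epsilon(q,\nu)=\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cP(0,\fl{nq})}e^{-\frac n\epsilon\rho(\frac1n\mu_\pi,\nu)}
\]
exists a.s.\ and is deterministic, and
\[
\|(q,\nu)\|=\inf_{\epsilon>0}F^\epsilon(q,\nu)=-\sup_\tau\big[\beta\ip{\tau}{\nu}-G_q^\beta(\tau)\big].
\]
If $q$ has a negative coordinate, the sum is empty and $F^\epsilon(q,\nu)=-\infty$. Each $F^\epsilon$ is a directed metric with negative sign on $\bR^D\times\cM_+$, meaning that $F^\epsilon<\infty$, $F^\epsilon(0,0)=0$ and
\[
F^\epsilon(p+q,\xi+\nu)\ge F^\epsilon(p,\xi)+F^\epsilon(q,\nu).
\]
\item Let $t=|\nu|$. For $\epsilon>0$, the limit
\[
F^\epsilon(\nu)=\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cP_{\fl{nt}}}e^{-\frac n\epsilon\rho(\frac1n\mu_\pi,\nu)}
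\]
exists a.s.\ and is deterministic, and
\begin{align*}
\|\nu\|=\inf_{\epsilon>0}F^\epsilon(\nu)&=\sup_{q\in\bR^D_{\ge0},\,|q|=t}\|(q,\nu)\|=\|(t\ell,\nu)\|\\
&=-\sup_\tau\big[\beta\ip{\tau}{\nu}-t\,G^\beta(\tau)\big].
\end{align*}
Moreover $F^\epsilon<\infty$, $F^\epsilon(0)=0$ and $F^\epsilon(\xi+\nu)\ge F^\epsilon(\xi)+F^\epsilon(\nu)$ on $\cM_+$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
In \cite{gatea} the last formula for $\|\nu\|$ appears without the factor $t$. That is the case of probability measures, to which \cite[Section 5.3]{gatea} restricts it. For $t\ne1$ the factor is needed, since otherwise constant functions $\tau$ make the supremum infinite.
\end{remark}

\begin{remark}
Our proof uses a single null set for all $q$, $\nu$, $\epsilon$ and $\alpha$. It also uses no scaling property of $\rho$. This matters because $\rho$ is not homogeneous: $\rho(n\delta_0,n\delta_1)=1$ for every $n\ge1$. Thus the penalty $n\rho(\frac1n\mu_\pi,\nu)$ in Theorem \ref{A} differs from the penalty $\rho(\mu_\pi,n\nu)$ to which the subadditive ergodic theorem is applied in \cite[Section 3]{gatea}.
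\end{remark}

The difficulty in Theorem \ref{A} is to produce as many paths near $\nu$ as the conjugate predicts. Tilting the paths by a single weight $e^{\ip{\tau}{\mu_\pi}}$ need not concentrate their empirical measures near $\nu$, unless the free energy is known to be differentiable. Earlier work gets around this indirectly. For Bernoulli weights, Comets, Popov and Vachkovskaia \cite{CPV} apply the G\"artner-Ellis theorem at exposed points and reach the other points by strict convexity of the free energy and concatenation. Carmona \cite{carmona}, for real-valued passage times, and Gatea \cite{gatea}, for measures, construct an entropy as a superadditive limit of penalized sums. They show that it is concave and semicontinuous and that the free energy is its conjugate, and then invert this relation by convex duality. The route through \cite{RS,RSY} contracts a large deviation principle for the whole environment seen from the path.

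We instead let the tilt change along the path. We cut the path into $k$ blocks and tilt each block against the error accumulated so far. The negative conjugate is an infimum over \emph{all} tilts, so it bounds the contribution of each block from below, whichever tilt is called for. Lemma \ref{steer} makes this precise, and the entropy is then identified in one step.

\begin{remark}
Controlling a squared distance by responding to the current error is the idea of Blackwell's approachability theorem \cite{blackwell}, and Lemma \ref{steer} is a version of it for partition functions. The other ingredients are known. The passage from a penalized sum to a count is as in Carmona \cite{carmona}, who follows Varadhan \cite{varadhan}. The construction of the free energy by superadditivity and concentration is standard \cite{CSY}, and its uniformity over starting points is used in \cite{CPV}. The role of the direction $\ell$ is taken from \cite{gatea}. We prove the versions that we need.
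\end{remark}

The other principal results of \cite{gatea} become short consequences, in the forms below. Let $\cR^q$ be the set of weak accumulation points of sequences $\frac1n\mu_{\pi_n}$ with $\pi_n\in\cP(0,\fl{nq})$. Let $H(q)=-\sum_iq_i\log(q_i/|q|)$, with $H(0)=0$, and let $D_{KL}$ denote relative entropy.

\begin{maintheorem}\label{B}
Let $q\in\bR^D_{\ge0}$.
\begin{enumerate}
\item Grid entropy is positively homogeneous and superadditive in $(q,\nu)$, and upper semicontinuous in $\nu$.
\item Almost surely $\cR^q=\{\nu:\|(q,\nu)\|>-\infty\}$. This set is compact and convex.
\item Every $\nu\in\cR^q$ has $|\nu|=|q|$. If $|q|=1$, then $\|(q,\nu)\|+D_{KL}(\nu\|\Lambda)\le H(q)$ and $\nu\ll\Lambda$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{C}
For $q\in\bR^D_{\ge0}$, $\beta>0$ and bounded Borel $\tau$,
\[
G_q^\beta(\tau)=\max_{\nu\in\cR^q}\big[\beta\ip{\tau}{\nu}+\|(q,\nu)\|\big],\qquad
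G^\beta(\tau)=\max_{\nu\in\cR^\ell}\big[\beta\ip{\tau}{\nu}+\|\nu\|\big].
\]
\end{maintheorem}

\begin{maintheorem}\label{D}
Suppose that one of the formulas in Theorem \ref{C} has a unique maximizer $\nu$. Sample $\pi_n$ from $\cP(0,\fl{nq})$ or $\cP_n$, respectively, with probability proportional to $e^{\beta\ip{\tau}{\mu_\pi}}$. Then $\frac1n\mu_{\pi_n}\to\nu$ weakly a.s.
\end{maintheorem}

Section \ref{prelim} collects standard facts and constructs the free energy. Section \ref{main} proves Theorem \ref{A}, and these two sections contain the entire argument. Theorem \ref{B} is derived in Section \ref{props} and Theorems \ref{C} and \ref{D} in Section \ref{polymers}. We close with a comment on other environments.

\section{Preliminaries}\label{prelim}

\subsection{Paths and Measures}

To treat both halves of Theorem \ref{A} at once, we let $(\Pi_n,q)$ stand for either of the following:
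\[
\Pi_n=\cP(0,\fl{nq})\ \text{ with } q\in\bR^D_{\ge0},
\qquad\text{or}\qquad
\Pi_n=\cP_{\fl{nt}}\ \text{ with } q=t\ell,\ t\ge0 .
\]
In both cases $\Pi_n$ is nonempty and its paths have at most $n|q|$ edges.

The distance $\rho(\xi,\nu)$ is the infimum of the $\delta>0$ such that $\xi(A)\le\nu(A^\delta)+\delta$ and $\nu(A)\le\xi(A^\delta)+\delta$ for all Borel sets $A$, where $A^\delta$ is the $\delta$-neighborhood of $A$. Adding such inequalities gives
\begin{equation}\label{rho}
\rho(\xi+\xi',\nu+\nu')\le\rho(\xi,\nu)+\rho(\xi',\nu').
\end{equation}
The metric $\rho$ induces the weak topology on $\cM_+$, in which the sets $\{\xi:|\xi|\le C\}$ are compact \cite{prokhorov}. By the definition of this topology, every neighborhood of $\nu$ contains a set
\begin{equation}\label{nbhd}
\{\xi:\ |\ip{f}{\xi-\nu}|_2<\delta\},\qquad f:[0,1]\to\bR^m\ \text{continuous},
\end{equation}
where $|\cdot|_2$ is the Euclidean norm. By rescaling $f$ we may give $\delta$ any positive value.

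\subsection{The Gibbs Free Energy}

For a set of paths $\Pi$ write $Z(\Pi;\tau)=\sum_{\pi\in\Pi}e^{\ip{\tau}{\mu_\pi}}$, and abbreviate $Z(x,y;\tau)=Z(\cP(x,y);\tau)$. We use McDiarmid's inequality \cite{mcdiarmid}: if $X$ is a function of at most $n$ independent random elements, and changing any one of them changes $X$ by at most $M$, then $P(|X-EX|\ge u)\le2e^{-2u^2/(nM^2)}$.

\begin{lemma}\label{free}
For each bounded Borel $\tau$ there are real constants $G_q(\tau)$, $q\in\bR^D_{\ge0}$, with the following properties.
\begin{enumerate}
\item $G_{cq}=cG_q$ for $c\ge0$, \ $G_{p+q}\ge G_p+G_q$, \ and $G_q\le G_{|q|\ell}$.
\item Almost surely, for all $q$, all $t\ge0$ and all sequences $x_n\in\bZ^D_{\ge0}$ with $|x_n|=O(n)$,
\[
\tfrac1n\log Z(x_n,x_n+\fl{nq};\tau)\to G_q(\tau),\qquad
\tfrac1n\log Z(\cP_{\fl{nt}};\tau)\to G_{t\ell}(\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant $c$ to $\tau$ adds $c|q|$ to $G_q$ and affects none of the claims. So assume $0\le\tau\le M$, and drop $\tau$ from the notation.

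(i) Let $a(q)=E\log Z(0,\fl q)$, so that $0\le a(q)\le(M+\log D)|q|$. Since $\fl{p+q}\ge\fl p+\fl q$ and $\tau\ge0$, concatenating paths gives $a(p+q)\ge a(p)+a(q)$. By Fekete's lemma we can define
\[
G_q=\lim_{u\to\infty}a(uq)/u=\sup_{u>0}a(uq)/u .
\]
This function is homogeneous, superadditive and symmetric in the coordinates. The $D$ cyclic shifts of $q$ add up to $D|q|\ell$, so $DG_q\le DG_{|q|\ell}$.

(ii) Group the edges into levels according to the $1$-norm of their starting points. A path in $\bZ^D_{\ge0}$ uses at most one edge from each level, so changing the labels of one level changes $\log Z(x,y)$ by at most $M$. For $0\le x\le y$ with $|y|\le n$, McDiarmid's inequality gives
\[
P\big(|\log Z(x,y)-a(y-x)|\ge n^{2/3}\big)\le2e^{-2n^{1/3}/M^2}.
\]
There are at most $(n+1)^{2D}$ such pairs. By the Borel-Cantelli lemma, a.s.\ $\log Z(x,y)=a(y-x)+o(n)$ uniformly over them, which proves the first limit.

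Next, $Z(\cP_{\fl{nt}})$ is the sum of the polynomially many terms $Z(0,y)$ with $|y|=\fl{nt}$, and each of these has $a(y)\le G_y\le G_{|y|\ell}\le nG_{t\ell}$. Also $Z(\cP_{\fl{nt}})\ge Z(0,\fl{nt\ell})$, because $\tau\ge0$. This proves the second limit.
\end{proof}

Thus $\frac1n\log Z(\Pi_n;\tau)\to G_q(\tau)$ for both kinds of family, and
\begin{equation}\label{beta}
G^\beta_q(\tau)=G_q(\beta\tau),\qquad t\,G^\beta(\tau)=G_{t\ell}(\beta\tau).
\end{equation}
Stirling's formula gives $G_q(0)=H(q)$, and Jensen's inequality $E\log Z\le\log EZ$ gives
\begin{equation}\label{annealed}
G_q(\tau)\le H(q)+|q|\log\int e^\tau\,d\Lambda .
\end{equation}

Let $\Omega_0$ be the probability one event that Lemma \ref{free}(ii) holds for every $\tau$ in a fixed countable dense subset of $C[0,1]$. As functions of $\tau$, the quantities there are Lipschitz in the supremum norm, with constant $|q|$ or $t$ for every $n$. Hence \emph{on $\Omega_0$ the limits in Lemma \ref{free}(ii) hold for all continuous $\tau$, uniformly on compact subsets of $C[0,1]$.}

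The next lemma takes us from continuous to Borel functions. See \cite[Section 3]{RS} for a stronger continuity result.

\begin{lemma}\label{cont}
Let $\tau$ and $g_1,g_2,\dots$ be uniformly bounded Borel functions with $g_i\to0$ $\Lambda$-a.e. Then $G_q(\tau+g_i)\to G_q(\tau)$.
\end{lemma}

\begin{proof}
Let $\sigma,g$ be bounded Borel functions and let $b>0$. Every $\pi\in\Pi_n$ satisfies $e^{\ip{g}{\mu_\pi}}\le Z(\Pi_n;bg)^{1/b}$, so $G_q(\sigma+g)\le G_q(\sigma)+G_q(bg)/b$. Take $(\sigma,g)=(\tau,g_i)$ and then $(\tau+g_i,-g_i)$. By \eqref{annealed},
\[
|G_q(\tau+g_i)-G_q(\tau)|\le\frac1b\Big(H(q)+|q|\log\int e^{b|g_i|}\,d\Lambda\Big).
\]
Let $i\to\infty$ and then $b\to\infty$.
\end{proof}

\section{Grid Entropy as a Convex Conjugate}\label{main}

\subsection{The Plan}

Our candidate for grid entropy is the deterministic function
\begin{equation}\label{s}
s(q,\nu)=\inf_{\tau\in C[0,1]}\big[G_q(\tau)-\ip{\tau}{\nu}\big],\qquad q\in\bR^D_{\ge0},\ \nu\in\cM_+ .
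\end{equation}
It is at most $H(q)$, and it is upper semicontinuous in $\nu$ as an infimum of continuous functions. Lemma \ref{free}(i) gives
\begin{equation}\label{super}
s(p+q,\xi+\nu)\ge s(p,\xi)+s(q,\nu),\qquad s(q,\nu)\le s(|q|\ell,\nu).
\end{equation}
For $O\subseteq\cM_+$ let $N_n(O)=\#\{\pi\in\Pi_n:\frac1n\mu_\pi\in O\}$. We will read off Theorem \ref{A} from the following two estimates.

\begin{theorem}\label{count}
On $\Omega_0$, the following hold for every $(\Pi_n,q)$, $\nu\in\cM_+$ and $c\in\bR$.
\begin{enumerate}
\item If $c>s(q,\nu)$, then some open neighborhood $O$ of $\nu$ has $N_n(O)\le e^{cn}$ for all large $n$.
\item If $c<s(q,\nu)$, then every neighborhood $O$ of $\nu$ has $N_n(O)\ge e^{cn}$ for all large $n$.
\end{enumerate}
\end{theorem}

\subsection{The Steering Inequality}

The lower bound rests on a deterministic comparison between a quadratic penalty on a whole sum and linear tilts on its terms.

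\begin{lemma}\label{steer}
Let $A_1,\dots,A_k$ be nonempty finite lists of vectors in $\bR^m$, repetitions allowed, with every vector of Euclidean length at most $L/k$. Then for every $n>0$,
\[
\sum_{v_1\in A_1,\,\dots,\,v_k\in A_k}e^{-n|v_1+\dots+v_k|_2^2}
\ \ge\ e^{-nL^2/k}\prod_{j=1}^k\ \min_{|\lambda|_2\le2L}\ \sum_{v\in A_j}e^{n\lambda\cdot v}.
\]
\end{lemma}

\begin{proof}
Let $|w|_2\le L$. For $v\in A_j$ we have $|w+v|_2^2\le|w|_2^2+2w\cdot v+L^2/k^2$. Since $\lambda=-2w$ is allowed in the minimum,
\[
\sum_{v\in A_j}e^{-n|w+v|_2^2}\ \ge\ e^{-n|w|_2^2}\,e^{-nL^2/k^2}\min_{|\lambda|_2\le2L}\ \sum_{v\in A_j}e^{n\lambda\cdot v}.
\]
Apply this with $w=v_1+\dots+v_{j-1}$ for $j=k,k-1,\dots,1$ in turn.
\end{proof}

\subsection{Counting Paths}

\begin{proof}[Proof of Theorem \ref{count}]
(i) By \eqref{s} there are a continuous $\tau$ and a real $b$ with $G_q(\tau)-c<b<\ip{\tau}{\nu}$. Let $O=\{\xi:\ip{\tau}{\xi}>b\}$. For large $n$,
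\[
N_n(O)\le e^{-bn}Z(\Pi_n;\tau)=e^{n(G_q(\tau)-b)+o(n)}\le e^{cn}.
\]

(ii) Choose $R>0$ with $|q|\log D-R^2<c$. By \eqref{nbhd} there is a continuous $f:[0,1]\to\bR^m$ with
\[
O\supseteq\{\xi:\ |\ip{f}{\xi-\nu}|_2<R+1\}.
\]
Let $L=(|q|+|\nu|)\max|f|_2$, and fix an integer $k\ge1$ with $s(q,\nu)-L^2/k>c$.

Put $z=\fl{nq/k}$. For $1\le j\le k$, let $A_j$ be the list of vectors
\[
\ip{f}{\tfrac1n\mu_\pi-\tfrac1k\nu},\qquad\pi\in\cP\big((j-1)z,\,jz\big).
\]
They have length at most $L/k$. The functions $\lambda\cdot f$ with $|\lambda|_2\le2L$ form a compact subset of $C[0,1]$. So Lemma \ref{free}, applied in the direction $q/k$, shows that uniformly in these $\lambda$,
\begin{align*}
\frac1n\log\sum_{v\in A_j}e^{n\lambda\cdot v}
&=\frac1n\log Z\big((j-1)z,jz;\lambda\cdot f\big)-\frac1k\ip{\lambda\cdot f}{\nu}\\
&\longrightarrow\ \frac1k\big[G_q(\lambda\cdot f)-\ip{\lambda\cdot f}{\nu}\big]\ \ge\ \frac{s(q,\nu)}k .
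\end{align*}
Choosing one entry from each list is the same as choosing a path $\pi$ from $0$ to $kz$ through $z,2z,\dots,(k-1)z$. The chosen vectors add up to $V(\pi)=\ip{f}{\frac1n\mu_\pi-\nu}$. Summing over these paths, Lemma \ref{steer} gives
\[
\sum_\pi e^{-n|V(\pi)|_2^2}\ \ge\ e^{n(s(q,\nu)-L^2/k)-o(n)}\ \ge\ 2e^{cn}\qquad\text{for large } n.
\]
The paths with $|V(\pi)|_2>R$ contribute at most $D^{n|q|}e^{-nR^2}\le e^{cn}$ in total, and each other path contributes at most $1$. Hence at least $e^{cn}$ paths have $|V(\pi)|_2\le R$.

Finally, $kz\le\fl{nq}$ and $n|q|-|kz|<kD$. So appending one fixed path with fewer than $kD$ edges turns these paths into distinct members of $\Pi_n$. This changes $V(\pi)$ by $O(1/n)$, so for large $n$ they are all counted by $N_n(O)$.
\end{proof}

The usual proof of Varadhan's lemma \cite[Section 4.3]{DZ} converts counts into sums.

\begin{corollary}\label{laplace}
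On $\Omega_0$, for every $(\Pi_n,q)$ and every continuous $\Phi:\cM_+\to\bR$,
\[
\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\Pi_n}e^{n\Phi(\frac1n\mu_\pi)}=\sup_{\xi\in\cM_+}\big[\Phi(\xi)+s(q,\xi)\big].
\]
\end{corollary}

\begin{proof}
Let $\eta>0$. If $s(q,\xi)>-\infty$, then Theorem \ref{count}(ii) with $O=\{\Phi>\Phi(\xi)-\eta\}$ shows that the sum is eventually at least $e^{n(\Phi(\xi)+s(q,\xi)-2\eta)}$. This is the lower bound.

Now let $c$ exceed the supremum. By Theorem \ref{count}(i), each $\xi$ has an open neighborhood $O$ on which $\Phi<\Phi(\xi)+\eta$ and for which eventually $N_n(O)\le e^{n(c-\Phi(\xi))}$. The paths counted by $N_n(O)$ then contribute at most $e^{n(c+\eta)}$. Finitely many such neighborhoods cover the compact set $\{\xi:|\xi|\le|q|\}$, which contains every $\frac1n\mu_\pi$. This is the upper bound.
\end{proof}

\subsection{Equivalence of the Three Descriptions}

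\begin{proof}[Proof of Theorem \ref{A}]
Work on $\Omega_0$, fix $(\Pi_n,q)$ and $\nu$, and write $s=s(q,\nu)$. We show that each of the three descriptions, formed with the paths in $\Pi_n$, gives $s$.

\textbf{Step 1: the conjugate.} For a bounded Borel $\tau$, choose uniformly bounded continuous $\tau_i$ with $\tau_i\to\tau$ almost everywhere for $\Lambda+\nu$. This is possible because $C[0,1]$ is dense in $L^1(\Lambda+\nu)$. By Lemma \ref{cont} and dominated convergence,
\[
G_q(\tau_i)-\ip{\tau_i}{\nu}\to G_q(\tau)-\ip{\tau}{\nu}.
\]
So the infimum in \eqref{s} is unchanged if it runs over all bounded Borel functions. Replacing $\tau$ by $\beta\tau$ and using \eqref{beta}, we see that $s$ is the negative conjugate in the statement.

\textbf{Step 2: the critical exponent.} We first note that $s=-\infty$ or $s\ge0$. Otherwise the two parts of Theorem \ref{count} would give a neighborhood $O$ with $0<N_n(O)<1$ for large $n$.

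Let $B_\delta$ be the open $\rho$-ball of radius $\delta$ about $\nu$. Then $r_n(\alpha)<\delta$ if and only if $N_n(B_\delta)\ge\fl{e^{\alpha n}}$. If $0\le\alpha<s$, Theorem \ref{count}(ii) with $c=\alpha$ gives $r_n(\alpha)\to0$. If $\alpha=0=s$, the same follows with $c=-1$. If $\alpha\ge0$ and $\alpha>s$, Theorem \ref{count}(i) with $s<c<\alpha$ gives a $\delta>0$ such that $N_n(B_\delta)\le e^{cn}<\fl{e^{\alpha n}}$ for large $n$. In that case $\liminf r_n(\alpha)\ge\delta$. Hence the supremum in \eqref{def} equals $s$.

\textbf{Step 3: the penalized sum.} By Corollary \ref{laplace} with $\Phi=-\rho(\cdot,\nu)/\epsilon$, the limit defining $F^\epsilon$ exists and equals
\begin{equation}\label{F}
\sup_{\xi\in\cM_+}\big[s(q,\xi)-\rho(\xi,\nu)/\epsilon\big].
\end{equation}
This is deterministic and lies between $s$ and $H(q)$. If $c>s$, upper semicontinuity gives a $\delta>0$ with $s(q,\cdot)<c$ on $B_\delta$. Then \eqref{F} is at most $\max(c,H(q)-\delta/\epsilon)$. So its infimum over $\epsilon>0$ is $s$.

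\textbf{Step 4: conclusion.} For point-to-point paths, Steps 1--3 give the identities in (i). The expression \eqref{F} is superadditive in $(q,\nu)$ by \eqref{super} and \eqref{rho}. The reverse triangle inequality is trivial when $p$ or $q$ has a negative coordinate. Also $F^\epsilon(0,0)=0$, since the only path is then the empty one.

For point-to-level paths with $t=|\nu|$, the same steps give $\|\nu\|=s(t\ell,\nu)=\|(t\ell,\nu)\|$, the conjugate formula, and $F^\epsilon(\nu)=F^\epsilon(|\nu|\ell,\nu)$. Total mass is additive, so the properties of $F^\epsilon(\nu)$ follow from (i). The second inequality in \eqref{super} shows that $t\ell$ maximizes $\|(q,\nu)\|$ over $|q|=t$.
\end{proof}

\section{Properties of Grid Entropy}\label{props}

We now know that $\|(q,\nu)\|=s(q,\nu)\in\{-\infty\}\cup[0,H(q)]$.

\begin{proof}[Proof of Theorem \ref{B}]
(i) This follows from \eqref{s} and Lemma \ref{free}(i).

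(ii) Work on $\Omega_0$. If $s(q,\nu)\ge0$, then $r_n(0)\to0$ by Step 2, so $\nu\in\cR^q$. If $s(q,\nu)=-\infty$, then $\liminf r_n(0)>0$, so $\nu\notin\cR^q$. Thus $\cR^q=\{\nu:s(q,\nu)\ge0\}$. This set is closed and convex by (i), and it lies in the compact set $\{\xi:|\xi|\le|q|\}$.

(iii) For $\nu\in\cR^q$ and continuous $\tau$, \eqref{annealed} gives
\[
0\le s(q,\nu)\le H(q)-\Big[\ip{\tau}{\nu}-|q|\log\int e^\tau\,d\Lambda\Big].
\]
Constant functions force $|\nu|=|q|$. When $|q|=1$, the supremum of the bracket over continuous $\tau$ is $D_{KL}(\nu\|\Lambda)$, by the Donsker-Varadhan formula \cite[Lemma 6.2.13]{DZ}. In particular this relative entropy is finite, so $\nu\ll\Lambda$.
\end{proof}

\begin{remark}
Joint upper semicontinuity in $(q,\nu)$ follows from \eqref{s} and the continuity of $q\mapsto G_q(\tau)$ on the closed orthant. The latter is proved in \cite[Section 3]{RS}; we neither reprove nor use it.
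\end{remark}

\section{Application: Directed Polymers}\label{polymers}

By \eqref{beta} we may take $\beta=1$. Since $\|\nu\|=s(\ell,\nu)$ on $\cR^\ell$, the point-to-level case is covered by taking $q=\ell$ and $\Pi_n=\cP_n$.

\begin{proof}[Proof of Theorem \ref{C}]
For continuous $\tau$, Corollary \ref{laplace} with $\Phi=\ip{\tau}{\cdot}$ gives the formula with a supremum in place of the maximum. For bounded Borel $\tau$, take uniformly bounded continuous $\tau_i\to\tau$ $\Lambda$-a.e. If $\nu\in\cR^q$ and $b>0$, then Step 1 and $s(q,\nu)\ge0$ give
\[
\pm\ip{\tau_i-\tau}{\nu}\le G_q\big(\pm b(\tau_i-\tau)\big)/b .
\]
The right side tends to $H(q)/b$ by Lemma \ref{cont}. As $b$ is arbitrary, $\ip{\tau_i}{\cdot}\to\ip{\tau}{\cdot}$ uniformly on $\cR^q$. Since also $G_q(\tau_i)\to G_q(\tau)$, the formula passes to the limit. Moreover $\ip{\tau}{\cdot}+s(q,\cdot)$ is upper semicontinuous on the compact set $\cR^q$, so the supremum is attained.
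\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $f\in C[0,1]$ and $\delta>0$. For $h>0$ let $\nu_h$ be a maximizer for $\tau+hf$. Then
\[
G_q(\tau+hf)-h\ip{f}{\nu_h}=\ip{\tau}{\nu_h}+s(q,\nu_h)\le G_q(\tau).
\]
The left side tends to $G_q(\tau)$ as $h\downarrow0$. By upper semicontinuity, every accumulation point of $\nu_h$ is a maximizer for $\tau$, so $\nu_h\to\nu$. Fix $h$ with $\ip{f}{\nu_h}<\ip{f}{\nu}+\delta$. Given the labels, the probability that $\ip{f}{\frac1n\mu_{\pi_n}}\ge\ip{f}{\nu}+2\delta$ is at most
\[
e^{-nh(\ip{f}{\nu}+2\delta)}\,\frac{Z(\Pi_n;\tau+hf)}{Z(\Pi_n;\tau)}\le e^{-nh\delta+o(n)}\qquad\text{a.s.}
\]
Apply the Borel-Cantelli lemma for all rational $\delta>0$ and all $f$ in a countable dense subset of $C[0,1]$ that is closed under negation.
\end{proof}

\section{Extensions and Open Questions}

Theorem \ref{count}, Corollary \ref{laplace} and Steps 2 and 3 use the labels only through the conclusions of Lemma \ref{free} for continuous $\tau$. In any environment where those conclusions hold, the critical exponent and $\inf_\epsilon F^\epsilon$ therefore both equal \eqref{s}. In the proof of Theorem \ref{A}, independence is used again only to pass from continuous to Borel functions.

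The steering argument works whether or not the free energy is differentiable in $\tau$, and it gives no information on that point. In particular, it does not decide whether grid entropy is strictly concave, a question raised in \cite{gatea}.

\begin{thebibliography}{99}

\bibitem{bates}
E.~Bates, \emph{Empirical measures, geodesic lengths, and a variational formula in first-passage percolation}, Mem. Amer. Math. Soc. \textbf{293} (2024). arXiv:2006.12580.

\bibitem{blackwell}
D.~Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{carmona}
P.~Carmona, \emph{Directed polymer in random environment and last passage percolation}, ESAIM Probab. Stat. \textbf{14} (2010), 263--270. arXiv:0808.3842.

\bibitem{CPV}
F.~Comets, S.~Popov and M.~Vachkovskaia, \emph{The number of open paths in an oriented $\rho$-percolation model}, J. Stat. Phys. \textbf{131} (2008), 357--379. arXiv:0707.0818.

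\bibitem{CSY}
F.~Comets, T.~Shiga and N.~Yoshida, \emph{Directed polymers in a random environment: path localization and strong disorder}, Bernoulli \textbf{9} (2003), 705--723.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{gatea}
A.~Gatea, \emph{Grid entropy in last passage percolation --- a superadditive critical exponent approach}, arXiv:2209.14478 (2022).

\bibitem{mcdiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{prokhorov}
Yu.~V.~Prokhorov, \emph{Convergence of random processes and limit theorems in probability theory}, Theory Probab. Appl. \textbf{1} (1956), 157--214.

\bibitem{RS}
F.~Rassoul-Agha and T.~Sepp\"al\"ainen, \emph{Quenched point-to-point free energy for random walks in random potentials}, Probab. Theory Related Fields \textbf{158} (2014), 711--750. arXiv:1202.2584.

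\bibitem{RSY}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen and A.~Yilmaz, \emph{Quenched free energy and large deviations for random walks in random potentials}, Comm. Pure Appl. Math. \textbf{66} (2013), 202--244.

\bibitem{varadhan}
S.~R.~S.~Varadhan, \emph{Large deviations for random walks in a random environment}, Comm. Pure Appl. Math. \textbf{56} (2003), 1222--1245.

\end{thebibliography}

\end{document}
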